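\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\renewcommand{\setminus}{\smallsetminus}

\title{A Simpler and Smaller Approximate Kernel for Biclique-Free\\ Max $k$-Weight SAT: One Greedy Pass Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\emph{Max $k$-Weight SAT} asks us to satisfy as many clauses of a CNF formula as possible while setting at most $k$ variables to true. Manurangsi~\cite{Man25} showed that it has a $(1-\eps)$-approximate kernel of polynomial size when the incidence graph is $K_{a,b}$-free. That proof reduces negative and positive variables separately, and handles the latter by a case analysis using a K\H{o}v\'ari--S\'os--Tur\'an bound and a sunflower lemma. We give a short proof in which one rule replaces all of these: scan the variables by decreasing number of positive occurrences, and keep a variable unless a suitably spread random choice among those already kept can stand in for it. The rule also lowers the number of variables from $O\left(\frac{k\log k}{\eps}\right)+a\cdot O(b)^{2b}\cdot \frac{k^b}{\eps^{3b}}$ to $a\lceil 3k/\eps\rceil^b$.
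\end{abstract}

\section{Introduction}

An instance of \emph{Max $k$-Weight SAT} consists of a positive integer $k$ and a CNF formula $\Phi=(\cV,\cC)$, with a set $\cV$ of $n$ variables and a multiset $\cC$ of $m$ clauses. Among the assignments that set at most $k$ variables to true, we seek one that satisfies the most clauses. The case without negative literals is \emph{Max $k$-Coverage}.

On general formulas the best polynomial-time approximation ratio is $1-1/e$, unless $\mathrm{P}=\mathrm{NP}$~\cite{Svi01,Fei98}. Under Gap-ETH, allowing fixed-parameter tractable (FPT) time in $k$ does not improve it~\cite{CGKLL19}. Sparse instances are easier. Marx~\cite{Mar08} gave an FPT approximation scheme (FPT-AS) for Max $k$-Vertex Cover, and faster schemes followed from the observation that only the vertices of highest degree matter~\cite{SF17,Man19}. Jain et al.~\cite{JKP23} then gave an FPT-AS for all biclique-free formulas. Here $\Phi$ is \emph{$K_{a,b}$-free} if its incidence graph is, that is, if there are no $a$ variables and $b$ clauses such that each of these variables occurs, with either sign, in each of these clauses.

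Jain et al.\ asked whether such formulas also have small approximate kernels in the sense of Lokshtanov et al.~\cite{LPRS17}. An \emph{$\alpha$-approximate kernel} consists of two polynomial-time algorithms. The first maps an instance $(\Phi,k)$ to an instance $(\Phi',k')$ of the same problem, of size bounded by a computable function of $k$. The second lifts any $\beta$-approximate solution of $(\Phi',k')$ to an $\alpha\beta$-approximate solution of $(\Phi,k)$. The kernel is \emph{parameter-preserving} if $k'=k$. Manurangsi~\cite[Theorem~1]{Man25} answered the question: for all $a,b\in\N$ and $\eps\in(0,1/2)$, the $K_{a,b}$-free problem has a parameter-preserving $(1-\eps)$-approximate kernel with
\begin{equation}\label{eq:old}
O\left(\frac{k\log k}{\eps}\right)+a\cdot O(b)^{2b}\cdot\frac{k^b}{\eps^{3b}}\ \text{ variables}\qquad\text{and}\qquad (k/\eps)^{O(ab)}\ \text{ clauses.}
\end{equation}
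Later work has given approximation schemes for formulas of bounded semi-ladder index or VC-dimension~\cite{KSSU26} and for other Boolean constraints~\cite{KSS26}. To our knowledge, however, the original proof of \eqref{eq:old} is the only one in the literature.

\subsection{Our Contributions}

We give a simpler proof of Manurangsi's theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $a,b\in\N$ and $\eps\in(0,1/2)$. Then $K_{a,b}$-free Max $k$-Weight SAT has a parameter-preserving $(1-\eps)$-approximate kernel with at most $a\lceil 3k/\eps\rceil^b$ variables and $(k/\eps)^{O(ab)}$ clauses. The kernel is deterministic, and the degree of its polynomial running time does not depend on $a$, $b$ or $\eps$.
\end{theorem}

Since $\lceil 3k/\eps\rceil^b\le(4k/\eps)^b\le(2b)^{2b}k^b/\eps^{3b}$, this implies \eqref{eq:old}. For $b=1$ we get $O(ak/\eps)$ variables, so the $O(k/\eps)$ bound for Max $k$-Vertex Cover~\cite{SF17,Man19} extends to clauses of bounded length with arbitrary signs.

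A formula with at most $N$ variables, where $N\ge k$, has at most $(eN/k)^k$ feasible assignments. Exhaustive search on the kernel therefore gives the following.

\begin{corollary}\label{cor:alg}
Let $a,b\in\N$ and $\eps\in(0,1/2)$. Then $K_{a,b}$-free Max $k$-Weight SAT can be approximated deterministically within a factor $1-\eps$ in time $\left(ea\cdot(4/\eps)^b\cdot k^{b-1}\right)^k\cdot(n+m)^{O(1)}$.
\end{corollary}

For $b=1$ this is $(a/\eps)^{O(k)}\cdot(n+m)^{O(1)}$. This removes the $\log k$ from the corresponding bound in~\cite{Man25} and matches the randomized algorithm of Inamdar et al.~\cite{IJL24}.

\paragraph{Technical Overview.}
The proof in~\cite{Man25} first reduces the number of variables that occur negatively, using a normalized degree and a harmonic-sum argument. It then reduces the remaining variables in three cases, which depend on a degree threshold and on the optimum and use a K\H{o}v\'ari--S\'os--Tur\'an bound and a sunflower lemma. Finally it rounds the clause multiplicities. The first and last steps have additive errors, which are absorbed with the help of the approximation algorithm of~\cite{Svi01}.

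Our Step I does the whole variable reduction with one rule and no cases. Let $r=\lceil 3k/\eps\rceil$. We discard a variable $v$ if there is a distribution on the variables kept so far under which no variable, and no clause missing the literal $v$, is hit with probability above $1/r$. Two short arguments analyze this rule.
\begin{itemize}
\item Few variables are kept. In any large set of kept variables, the uniform distribution on the others did not eliminate the last one. So some clause misses the last variable and contains a $1/r$ fraction of the others. Repeating this $b$ times yields a biclique.
\item Little is lost. Swapping $v$ for a sample $u$ from its distribution costs at most $2\,\opt/r$ in expectation. Negative literals need no separate reduction, because each satisfied clause can be broken by at most one choice of $u$.
\end{itemize}
Step II rounds the multiplicities with one-sided error, so solutions lift without any change. The only nonelementary fact we use is that linear programs can be solved in polynomial time~\cite{Kha79}. For constant $b$ even this is unnecessary (see Section~\ref{sec:open}).

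\paragraph{On Related Techniques.}
Replacing low-degree variables by high-degree ones is the idea behind~\cite{SF17,Man19,Man25}. Keeping a set unless the sets kept earlier already form a sunflower-like structure comes from the one-pass Hitting Set kernels of van Bevern~\cite{vB14} and of Fafianie and Kratsch~\cite{FK15}. Our distributions are fractional sunflowers, and their defining condition is a weak form of spreadness (cf.~\cite{ALWZ21}). The repeated passage to a popular clause is the Erd\H{o}s--Rado argument~\cite{ER60}, which \cite{Man25} also adapts to $K_{a,b}$-free graphs. Step II is the scaling and rounding of~\cite{CST01} as applied in~\cite{Man25}, with a different scale. Our contribution is the rule of Step I and its analysis.

\section{Preliminaries}

A clause is a set of literals, and copies of a clause count as different members of $\cC$. A \emph{solution} is a set $Y\subseteq\cV$ with $|Y|\le k$, identified with the assignment that makes exactly the variables of $Y$ true. Its \emph{value} $\val_\Phi(Y)$ is the number of clauses it satisfies, and $\opt_\Phi$ is the largest value of a solution (the budget $k$ never changes). For $\beta\in[0,1]$, a solution is \emph{$\beta$-approximate} if its value is at least $\beta\cdot\opt_\Phi$.

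For a variable $v$, let $P(v)\subseteq\cC$ consist of the clauses that contain the positive literal $v$.

\section{Approximate Kernel for Max $k$-Weight SAT}

Fix $a,b\in\N$, $\eps\in(0,1/2)$ and an instance $(\Phi,k)$ with $\Phi$ being $K_{a,b}$-free. Let $r:=\lceil 3k/\eps\rceil$.

\subsection{Step I: Reducing \# Variables}

Order the variables so that $|P(v)|$ is non-increasing. A \emph{substitute} for a variable $v$ is a probability distribution $\mu$ on the variables preceding $v$ such that
\begin{enumerate}[(i)]
\item $\mu(u)\le 1/r$ for every variable $u$, and
\item $\Pr_{u\sim\mu}[C\in P(u)]\le 1/r$ for every clause $C\notin P(v)$.
\end{enumerate}
The algorithm is as follows.
\begin{itemize}
\item Start with $Q=\emptyset$ and scan the variables in order.
\item Add the current variable $v$ to $Q$ unless $v$ has a substitute supported on $Q$.
\end{itemize}
Conditions (i) and (ii) are linear in $\mu$. Each test is thus a linear feasibility problem with at most $n$ unknowns and $O(n+m)$ constraints, and takes polynomial time. From now on $Q$ denotes the final set.

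\begin{lemma}\label{lem:size}
$|Q|\le ar^b$.
\end{lemma}

\begin{proof}
Suppose that $|Q|>ar^b$. We find distinct clauses $C_1,\dots,C_b$ such that the sets
\[
F_i:=\{u\in Q \mid C_1,\dots,C_i\in P(u)\}
\]
satisfy $|F_i|>ar^{b-i}$. For $i=b$ this contradicts $K_{a,b}$-freeness.

The bound holds for $F_0=Q$. Given $C_1,\dots,C_i$ with $i<b$, let $v$ be the last variable of $F_i$ and let $F:=F_i\setminus\{v\}$. Then $|F|\ge ar^{b-i}\ge r$, so the uniform distribution on $F$ satisfies (i). All of $F$ was in $Q$ when $v$ was scanned, and yet $v$ was kept, so this distribution violates (ii). Hence some clause $C_{i+1}\notin P(v)$ lies in $P(u)$ for more than $|F|/r\ge ar^{b-i-1}$ variables $u\in F$. This gives the bound on $|F_{i+1}|$. Finally, $C_{i+1}$ differs from $C_1,\dots,C_i$, since those clauses lie in $P(v)$.
\end{proof}

\begin{lemma}\label{lem:swap}
Some solution contained in $Q$ has value at least $(1-2k/r)\cdot\opt_\Phi$.
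\end{lemma}

\begin{proof}
Let $Y$ be any solution, let $v\in Y\setminus Q$, and put $Z:=Y\setminus\{v\}$. We show that some $u\in Q$ satisfies $\val_\Phi(Z\cup\{u\})\ge\val_\Phi(Y)-2\,\opt_\Phi/r$. The lemma follows by making at most $k$ such swaps, starting from an optimal solution.

Let $S$ consist of the clauses satisfied by $Z$, so that $|S|\le\opt_\Phi$. For any variable $u$, let $B(u)$ consist of the clauses of $S$ that $Z\cup\{u\}$ does not satisfy. Then
\begin{equation}\label{eq:val}
\val_\Phi(Z\cup\{u\})=|S|+|P(u)\setminus S|-|B(u)|.
\end{equation}
(This also holds for $u\in Z$, where the last two terms vanish.) In particular, $\val_\Phi(Y)\le|S|+|P(v)\setminus S|$.

Since $v\notin Q$, it has a substitute $\mu$ supported on $Q$. Draw $u\sim\mu$. By the ordering $|P(u)|\ge|P(v)|$, and by (ii) each clause of $S\setminus P(v)$ lies in $P(u)$ with probability at most $1/r$. Therefore
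\[
\E|P(u)\setminus S|=\E|P(u)|-\E|P(u)\cap S|\ge|P(v)|-|P(v)\cap S|-\frac{|S|}{r}=|P(v)\setminus S|-\frac{|S|}{r}.
\]
A clause of $S$ lies in $B(u)$ only if $\neg u$ is its unique true literal under $Z$. This happens for at most one variable $u$, so (i) gives $\E|B(u)|\le|S|/r$. Taking expectations in \eqref{eq:val}, we obtain
\[
\E\left[\val_\Phi(Z\cup\{u\})\right]\ge|S|+|P(v)\setminus S|-\frac{2|S|}{r}\ge\val_\Phi(Y)-\frac{2\,\opt_\Phi}{r},
\]
and some $u\in Q$ does at least as well as the expectation.
\end{proof}

\subsection{Step II: Reducing \# Clauses}

A $K_{a,b}$-free formula with few variables has few different clauses, so it remains to shrink their multiplicities.

\begin{lemma}\label{lem:round}
Let $\Psi$ be a $K_{a,b}$-free formula with $q\le ar^b$ variables and no empty clause. In polynomial time we can find an integer $s\ge1$ and delete clauses from $\Psi$ so that the resulting formula $\Phi'$ has $r^{O(ab)}$ clauses and every solution $Y$ satisfies
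\[
0\le\val_\Psi(Y)-s\cdot\val_{\Phi'}(Y)\le\opt_\Psi/r.
\]
\end{lemma}

\begin{proof}
Let $\Psi$ have $M$ clauses counted with multiplicity, and $D$ clauses counted without. We may assume $M\ge1$. Each clause is satisfied by $\emptyset$ or by one of the $q$ singletons, so $\opt_\Psi\ge M/(q+1)$. Set
\[
s:=\left\lceil\frac{M}{r(q+1)D}\right\rceil,
\]
and keep $\lfloor t/s\rfloor$ copies of each clause of multiplicity $t$. Since $0\le t-s\lfloor t/s\rfloor\le s-1$, the difference in the statement lies between $0$ and $(s-1)D\le M/(r(q+1))\le\opt_\Psi/r$.

At most $M/s\le r(q+1)D$ clauses remain, so it suffices to show that $D\le r^{O(ab)}$. Charge each of the $D$ clauses to its set of variables if it has fewer than $a$ of them, and to any $a$ of its variables otherwise. A set of size less than $a$ is charged at most $3^a$ times, as each of its variables occurs positively, negatively or both. A set of size $a$ is charged fewer than $b$ times, by $K_{a,b}$-freeness. Thus
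\[
D\le3^ab\sum_{i=0}^a\binom{ar^b}{i}\le 3^ab\,(er^b)^a\le r^{O(ab)}.\qedhere
\]
\end{proof}

\subsection{Putting Things Together: Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The kernel is computed in three stages.
\begin{enumerate}
\item Compute $Q$ as in Step I.
\item Set all variables outside $Q$ to false. That is, delete every clause containing a literal $\neg v$ with $v\notin Q$, and let $h$ be the number of these clauses. Then erase all positive literals $v\notin Q$ and delete the empty clauses. Call the resulting formula on $Q$ by $\Psi$.
\item Apply Lemma~\ref{lem:round} to $\Psi$ and output $(\Phi',k)$.
\end{enumerate}
We only delete variables and clauses, so $\Psi$ and $\Phi'$ are $K_{a,b}$-free. By Lemmas~\ref{lem:size} and~\ref{lem:round}, $\Phi'$ has at most $ar^b$ variables and $r^{O(ab)}$ clauses. The latter is $(k/\eps)^{O(ab)}$ because $r\le4k/\eps\le(k/\eps)^3$.

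The lifting algorithm returns its input. To analyze it, note that $\val_\Phi(Y)=h+\val_\Psi(Y)$ for all $Y\subseteq Q$. Lemma~\ref{lem:swap}, and Lemma~\ref{lem:round} applied to an optimal solution of $\Psi$, therefore give
\[
h+\opt_\Psi\ge(1-2k/r)\cdot\opt_\Phi\qquad\text{and}\qquad s\cdot\opt_{\Phi'}\ge(1-1/r)\cdot\opt_\Psi.
\]
If $Y$ is a $\beta$-approximate solution of $(\Phi',k)$, then
\begin{align*}
\val_\Phi(Y)\ge h+s\cdot\val_{\Phi'}(Y)&\ge h+\beta(1-1/r)\cdot\opt_\Psi\\
&\ge\beta(1-1/r)(h+\opt_\Psi)\\
&\ge\beta(1-1/r)(1-2k/r)\cdot\opt_\Phi\ \ge\ \beta(1-\eps)\cdot\opt_\Phi,
\end{align*}
where the last inequality uses $(2k+1)/r\le3k/r\le\eps$.
\end{proof}

\section{Discussion and Open Questions}\label{sec:open}

Linear programming serves only to keep $b$ out of the exponent of the running time. If a factor $m^{O(b)}$ is acceptable, one can count instead, in the manner of~\cite{FK15}. Scan the variables in the same order, and add $v$ to $Q$ whenever this preserves the following invariant: for every set $T$ of at most $b$ clauses, at most $ar^{b-|T|}$ variables $u\in Q$ have $T\subseteq P(u)$. The case $T=\emptyset$ is Lemma~\ref{lem:size}. If $v$ is rejected, then for some $T\subseteq P(v)$ the set $F$ of these variables has size exactly $ar^{b-|T|}$. By $K_{a,b}$-freeness $|T|<b$, so $|F|\ge r$. The invariant for the sets $T\cup\{C\}$ with $C\notin P(v)$ then shows that the uniform distribution on $F$ is a substitute for $v$. The rest of the proof is unchanged.

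Step I also needs less than $K_{a,b}$-freeness. Lemma~\ref{lem:swap} holds for every formula, and Lemma~\ref{lem:size} looks only at positive occurrences. Moreover, if $|Q|>r^b$, then the construction in Lemma~\ref{lem:size} with $a=1$ yields variables $v_1,\dots,v_b$ and clauses $C_1,\dots,C_b$ with $C_i\notin P(v_i)$ and $C_i\in P(v_j)$ for all $j>i$. This is a \emph{semi-ladder} of order $b$~\cite{FPST19}. So at most $r^b$ variables are kept whenever the graph of positive occurrences contains no such semi-ladder.

Manurangsi~\cite{Man25} asked whether the exponent $b$ in the number of variables is necessary. Our bound still has this exponent, and we leave the question open.

\end{document}
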